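# Conformal a-charge at separated points, in flat space and on conical defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a cone with a small angle deficit, the a-charge of a CFT in dimension $d=2n$ is known to enter a contact term in the $n$-point function of the energy momentum tensor. We show how to obtain it from separated points. For any cone angle, an explicit integral of the $n$-point function equals the Euler anomaly of the defect plus an explicit combination of type B coefficients. The same holds for conformal defects of any even dimension. Without a defect, the method gives $a$ from the $(n+1)$-point function. In $d=6$ this expresses $a$ as an integral of one component of the four-point function over the cross-ratio. The formulas assume a gap in the spectrum of singlet operators.

## 1 Introduction

A conformal field theory on a curved background of even dimension $d=2n$ has a trace anomaly [2]. The anomaly consists of the Euler density (type A) and of Weyl invariants (type B) [3]. The coefficient $a$ of the Euler density is of particular interest because it decreases along RG flows in $d=2$ and $d=4$ [4].

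The two types appear differently in flat space. Type B coefficients govern the scale dependence of correlation functions of the energy momentum tensor. The Euler term is topological and produces no such dependence. In $d=2$ and $d=4$ one can nevertheless read $a$ from the two- and three-point functions, since conformal symmetry fixes these up to a few constants [5]. For $d\geq6$ the three-point function gives only type B coefficients [6,7]. One expects $a$ to be contained in the $(n+1)$-point function, which depends on cross-ratios. We know of no earlier formula that extracts it from this function at separated points.

Solodukhin [1] showed that a conical defect with angle $2\pi\alpha$ lowers the number of insertions from $n+1$ to $n$, in agreement with the correspondence of [8]. His formula is of first order in $1-\alpha$. It describes a contact term, with all insertions at one point of the defect.

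Recently Diatlyk, Sun and Wang [9] expressed the Euler anomaly of a two-dimensional defect as an integral of the bulk two-point function at separated points. This covers the cone in $d=4$ and is the closest earlier result. In a different direction, Advant et al. [10] obtained $a$ in any even dimension from the rotating partition function, assuming a local thermal effective action.

In this note we give a separated-point formula for every even dimension, both of the bulk and of the defect. Map the theory to the unit sphere $S^d$ with embedding coordinates $X^1,\dots,X^{d+1}$. Put the defect $\Sigma$ on the great sphere $S^p$ spanned by the first $p+1$ coordinates, with $p=2m$. If there is no defect, take $p=d$. With $P=(1,X^1,\dots,X^{p+1})$, define

$$
\mathcal E_{\mu_0\dots\mu_m}=\det\big(P(x_0),\partial_{\mu_0}P(x_0),\dots,P(x_m),\partial_{\mu_m}P(x_m)\big),
$$

$$
J=\int\prod_{i=0}^m d^dx_i\sqrt g\;\mathcal E_{\mu_0\dots\mu_m}\mathcal E_{\nu_0\dots\nu_m}\,\langle T^{\mu_0\nu_0}(x_0)\cdots T^{\mu_m\nu_m}(x_m)\rangle_c .\tag{1.1}
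$$

For the cone, $p=d-2$. We integrate each point over the angle around $\Sigma$ first, and subtract $\alpha$ times the integrand without the defect. We call the result $J_\Sigma$. Under the assumptions of section 2.2 these integrals converge over separated points, and

$$
J=-4\,(n+1)!\,(d+1)!\,(a+\beta),\qquad J_\Sigma=-4\,n!\,(d-1)!\,\big(a_\Sigma(\alpha)+\beta_\Sigma(\alpha)\big).\tag{1.2}
$$

Here $a_\Sigma$ is the Euler coefficient of the defect, and $\beta,\beta_\Sigma$ are the type B combinations given in (5.2). The second formula is exact in $\alpha$. The new cases are $d\geq6$ without a defect and defects of dimension $p\geq4$. Lower dimensions serve as checks.

Several ingredients have precedents. The kernel in (1.1) is a squared epsilon tensor, like the Euler contact term itself [1,3,11]. Moving an anomaly to separated points by a combined diffeomorphism and Weyl transformation is the idea of [9]. The reduction of sphere integrals to cross-ratios follows [12], and anticommuting variables act as negative dimensions as in [13].

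## 2 The tools

### 2.1 Bulk and defect anomalies

We define $T^{\mu\nu}$ by $\delta\log Z=\frac12\int\sqrt g\,\langle T^{\mu\nu}\rangle\delta g_{\mu\nu}$. For $\delta g=2\sigma g$,

$$
\delta\log Z=\int\sqrt g\,\sigma\mathcal A,\qquad \mathcal A=(-1)^{n+1}2a\,e_d+B+\text{total derivatives}.\tag{2.1}
$$

The density $e_d$ integrates to the Euler number, and $B$ is the type B anomaly. Thus $a=c/12$ in $d=2$. A conformal scalar has $a=1/360$ in $d=4$ and $a=1/3024$ in $d=6$.

For a metric invariant under rotations about $\Sigma$, let $Z_\alpha$ be the partition function with angular period $2\pi\alpha$. The bulk anomaly cancels in $\log Z_\alpha-\alpha\log Z_1$. What remains is a local density on $\Sigma$ with $p$ derivatives,

$$
\mathcal A_\Sigma=(-1)^{m+1}2a_\Sigma\,e_p+B_\Sigma+\text{trivial terms}.\tag{2.2}
$$

The trivial terms may contain normal derivatives of $\sigma$. Any other rotation-invariant conformal defect is treated in the same way, using $\log Z_{\rm defect}-\log Z$.

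We write $W$ for whichever of these functionals is being considered, and $\mathcal A$ for its anomaly on $S^p$. The functional $W$ is invariant under diffeomorphisms that preserve $\Sigma$ and commute with the rotations about it. A gravitational anomaly would not affect our results, because it is parity odd and the coefficient we extract is parity even.

### 2.2 Short distance behavior

A distribution has scaling degree $s$ at a submanifold if it grows as $\ell^{-s}$, up to logarithms, when the transverse coordinates are scaled by $\ell\to0$. If $s$ is smaller than the codimension, the distribution is the limit of its restrictions outside a shrinking neighborhood of the submanifold [14]. It then has no contact terms there.

We assume that the renormalized correlators, contact terms included, obey the usual power counting of the operator product expansion:

- A group of $j$ insertions collapsing to a bulk point has degree at most $jd-\Delta$, where $\Delta$ is the lowest dimension that contributes.
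- A group collapsing to a point of $\Sigma$ has degree at most $jd-\hat\Delta$, where $\hat\Delta$ is the lowest contributing defect dimension.
- The degrees of different groups add.

In a connected correlator the identity contributes only when the group contains all insertions. In the bulk its coefficient is local in the metric and does not depend on the defect.

Our gap condition is that all other contributing operators satisfy

$$
\Delta>d-2,\qquad \hat\Delta>p.\tag{2.3}
$$

Only singlets of the global symmetries and of the rotations about $\Sigma$ matter. The second inequality excludes, in particular, a decoupled CFT living on the defect. In $d=6$ we shall also allow scalars with $\Delta=4$.

### 2.3 A nilpotent deformation of the sphere

Introduce anticommuting constants $\theta_A,\bar\theta_A$ with $A=0,\dots,p+1$. Set

$$
\psi=\theta_AP^A=\theta_0+v,\qquad \bar\psi=\bar\theta_AP^A=\bar\theta_0+\bar v,\qquad A=\psi\,d\psi,\qquad \xi=\bar\psi\,d\bar\psi .
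$$

We deform the round metric $g^0$ to

$$
g=g^0+h,\qquad h_{\mu\nu}=A_\mu\xi_\nu+A_\nu\xi_\mu=\partial_\mu f\,\partial_\nu f,\qquad f=\psi\bar\psi.\tag{2.4}
$$

This preserves the rotations about $\Sigma$ and the cone angle. The expansion of $W[g]$ in $h$ terminates at order $m+1$.

Let $\Theta=\theta_0\cdots\theta_{p+1}$, and define $\bar\Theta$ likewise. Since $\prod_iA_{\mu_i}(x_i)=\mathcal E_{\mu_0\dots\mu_m}\Theta$, and similarly for $\xi$,

$$
W[g]\big|_{\Theta\bar\Theta}=\frac{J}{(m+1)!}.\tag{2.5}
$$

At this stage $J$, or $J_\Sigma$ for a defect, includes all contact terms.

We now show that a shift $\theta_0\to\theta_0+\epsilon$ is exactly a diffeomorphism combined with a Weyl transformation. The shift gives $\delta A=d(\epsilon v)$. Take the vector field $V^\mu=\epsilon v\,\xi^\mu$, with the index raised by $g^0$. It is tangent to $\Sigma$. From $\nabla_\mu\nabla_\nu X^a=-X^ag^0_{\mu\nu}$ we have

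$$
\nabla_\mu\xi_\nu=\partial_\mu\bar\psi\,\partial_\nu\bar\psi-\bar\theta_0\bar v\,g^0_{\mu\nu}.
$$

The first term is antisymmetric. Hence $\mathcal L_Vg^0=\delta g-2\sigma g^0$, where

$$
\sigma=\epsilon\,v\,\bar\theta_0\,\bar v=\epsilon\,v\,\bar\psi\,\bar v.\tag{2.6}
$$

The nonlinear terms vanish for three reasons.

- We have $\sigma h=0$, because $\bar\psi^2=0$.
- We have $\mathcal L_V\xi=\iota_Vd\xi+d(\iota_V\xi)=0$, because $\bar\psi^2=0$ and $\partial^\mu\bar\psi\,\partial_\mu\bar\psi=0$.
- In $(\mathcal L_VA)_\mu\xi_\nu$, the only surviving term is the one in which $\partial_\mu$ acts on the undifferentiated $\bar\psi$ in $V$. It is proportional to $\partial_\mu\bar\psi\,\partial_\nu\bar\psi$ and drops out on symmetrization.

Therefore $\delta g=\mathcal L_Vg+2\sigma g$ exactly, and the Ward identities give

$$
\frac{\partial W}{\partial\theta_0}=\int_{S^p}\sqrt g\;v\,\bar\theta_0\,\bar v\;\mathcal A[g].\tag{2.7}
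$$

### 2.4 The anomaly of the deformed metric

By $SO(p+1)$ invariance it suffices to find the coefficient of $\Theta\bar\Theta$ at the point $X=(1,0,\dots,0)$. There (2.7) supplies the factor $\theta_0\theta_1\bar\theta_0\bar\theta_1$, so these four variables can be set to zero in $\mathcal A$. Then $h$ vanishes to second order at the point.

The remaining $2p$ variables are saturated at order $h^m$. Each factor of $h$ needs two derivatives, which uses up all $p$ derivatives in $\mathcal A$. We may therefore replace the background by flat space and $X^2,\dots,X^{p+1}$ by Cartesian coordinates $y^i$. Terms with normal derivatives of $\sigma$ do not contribute, since they carry the same prefactor and have fewer derivatives left.

The metric along $\Sigma$ is now that of the graph of $f=\frac12M_{ij}y^iy^j$, where

$$
M_{ij}=\theta_i\bar\theta_j+\theta_j\bar\theta_i,\qquad M^2=-uM,\qquad \operatorname{tr}M=2u,\qquad u=\theta_i\bar\theta_i .\tag{2.8}
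$$

The graph has $\Gamma^l_{ij}=\partial_lf\,M_{ij}/\nu^2$ and second fundamental form $K=M/\nu$, with $\nu^2=1-2uf$. Using (2.8),

$$
\nabla_kK_{ij}=\frac{u}{\nu^3}\big(M_{ij}\partial_kf+M_{jk}\partial_if+M_{ki}\partial_jf\big)=\frac{u}{2\nu^3}\,\partial_i\partial_j\partial_k(f^2)=0,
$$

because $f^2=0$. So the curvature is covariantly constant. At the origin it equals $R_{ijkl}=M_{ik}M_{jl}-M_{il}M_{jk}$.

Compare this with $S^k\times\mathbb R^{p-k}$, where the sphere has unit radius. Its curvature is also covariantly constant, and has the same form with $M$ replaced by a projector of rank $k$. Let $\mathcal A[k]$ be the anomaly on this space. For a defect we take its product with the flat transverse space.

Every complete contraction of curvatures is a polynomial in traces of powers of the projector. Hence $\mathcal A[k]$ is a polynomial in $k$ of degree at most $p$. By (2.8), $\operatorname{tr}M^j=-2(-u)^j$, so the anomaly of the graph is $u^p\mathcal A[-2]$.

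Finally, $u^p=(-1)^mp!\,\theta_2\cdots\theta_{p+1}\bar\theta_2\cdots\bar\theta_{p+1}$ and $\mathrm{Vol}(S^p)=2(4\pi)^mm!/p!$. Equations (2.5) and (2.7) give

$$
J=2(-4\pi)^m\,m!\,(m+1)!\;\mathcal A[-2].\tag{2.9}
$$

In section 5.1 we prove that contact terms do not contribute to the left side. First we compare the two sides directly in low dimensions.

## 3 Dimension $d=2$

Without a defect, $\mathcal A[k]=c\,k(k-1)/24\pi$, so (2.9) predicts $J=-4c$.

Let $s$ be the chordal distance and $I$ the inversion tensor. Then $\mathcal E=\pm\frac12s^2I\varepsilon$, and at separated points

$$
\langle T_{\mu\nu}T_{\rho\sigma}\rangle_c=\frac{c}{4\pi^2s^4}\big(I_{\mu\rho}I_{\nu\sigma}+I_{\mu\sigma}I_{\nu\rho}-g_{\mu\nu}g_{\rho\sigma}\big).
$$

The integrand of (1.1) is the constant $-c/4\pi^2$. Its integral over $S^2\times S^2$ is $-4c$, as predicted.

For the cone, $p=0$ and $\Sigma$ consists of the two poles. With $X^1=\cos\vartheta$ we have $\mathcal E_\vartheta=-\sin\vartheta$, and

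$$
\langle T_{\vartheta\vartheta}\rangle_\alpha-\langle T_{\vartheta\vartheta}\rangle_1=\frac{c\,(\alpha^{-2}-1)}{24\pi\sin^2\vartheta}.
$$

This gives $J_\Sigma=\frac c6(\alpha^{-1}-\alpha)$. It equals $2\mathcal A_\Sigma$, since the exact anomaly of one tip is $\frac c{12}(\alpha^{-1}-\alpha)$.

## 4 Dimension $d=4$

### 4.1 Three-point function without a defect

In any even dimension, $n+1$ generic points lie on a unique sphere $S^{n-1}$, which has $n+1$ transverse directions. Only transverse indices survive in $\mathcal E$, so

$$
J=\int|\det(P_i\cdot P_j)|\;G,\qquad G=\varepsilon^{a_0\dots a_n}\varepsilon^{b_0\dots b_n}\langle T_{a_0b_0}\cdots T_{a_nb_n}\rangle_c.\tag{4.1}
$$

Here $P_i\cdot P_j=-s_{ij}^2/2$, with $s_{ij}$ the chordal distances.

In $d=4$ the anomaly is $16\pi^2\mathcal A=cW^2-aE_4$. On $S^k\times\mathbb R^{4-k}$,

$$
E_4=k(k-1)(k-2)(k-3),\qquad W^2=\tfrac13k(k-1)(k-3)(k-4).
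$$

At $k=-2$ these equal $120$ and $60$. Thus (2.9) predicts $J=-2880\,(a-c/2)$.

At separated points, $G=G_0/(s_{01}s_{12}s_{20})^4$ and $|\det(P_i\cdot P_j)|=\frac14(s_{01}s_{12}s_{20})^2$. Since $\int(s_{01}s_{12}s_{20})^{-2}=32\pi^6/3$, the prediction is

$$
\pi^6G_0=540\,(c-2a).\tag{4.2}
$$

Contract the three-point function with transverse symmetric matrices $M_0,M_1,M_2$. Its numerator is

$$
r_1\operatorname{tr}M_0\operatorname{tr}M_1\operatorname{tr}M_2+r_2(\operatorname{tr}M_0\operatorname{tr}M_1M_2+\text{cyclic})+r_3\operatorname{tr}M_0M_1M_2,
$$

and $G_0=6r_1-9r_2+\frac32r_3$. Wick contractions give:

| field | $8\pi^6(r_1,r_2,r_3)$ | $\pi^6G_0$ | $360(a,c)$ |
|---|---|---|---|
| scalar | $\frac1{27}(20,-12,64)$ | $3/2$ | $(1,3)$ |
| Dirac | $(-2,4,0)$ | $-6$ | $(11,18)$ |
| Maxwell | $(-48,64,-128)$ | $-132$ | $(62,36)$ |

All three satisfy (4.2). They span the three-point functions in $d=4$ [5], so this verifies the formula for every theory.

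### 4.2 Two-point function on a cone

On a product background, $\mathcal A_\Sigma=\mathsf b\,R_\Sigma/24\pi$ for some constant $\mathsf b$. Then (2.9) predicts $J_\Sigma=-4\mathsf b$. This constant is the same combination of anomalies that was obtained in [9] with a different kernel.

We test this at finite deficit for the Maxwell field with $\alpha=1/N$. By the method of images, the tip adds $(\alpha^{-1}-\alpha)/12$ to the scalar heat trace of the cone. It adds $(\alpha^{-1}-\alpha)/6-(1-\alpha)$ to the vector heat trace. Including the ghosts, one finds

$$
\mathsf b=-\tfrac13(\alpha^{-1}-\alpha)-(1-\alpha).\tag{4.3}
$$

To compute $J_\Sigma$ we pass to $H^3\times S^1$. Let $\eta$ be the geodesic distance in $H^3$. Let $\bar G_\alpha$ be the $\varepsilon\varepsilon$ contraction of $\langle TT\rangle$ over the two directions of $H^3$ transverse to the geodesic, integrated over the relative angle.

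In this frame $\mathcal E=\sinh\eta\;\varepsilon$. Integrating the Weyl factors over the position of the pair gives $4\pi(\eta\cosh\eta-\sinh\eta)/\sinh^3\eta$. Hence

$$
J_\Sigma=32\pi^3\alpha\int_0^\infty d\eta\,\sinh\eta\,(\eta\cosh\eta-\sinh\eta)\,(\bar G_\alpha-\bar G_1).\tag{4.4}
$$

Expanding the field strength propagators in angular modes gives

$$
\alpha\bar G_\alpha=\sum_{l\in\mathbb Z}\frac{\Phi(|l|/\alpha)}{4\pi^3\sinh^2\eta},\qquad \Phi(L)=e^{-2L\eta}\Big[\frac{1-L^2}{\sinh^2\eta}-2L^2(L+\coth\eta)^2\Big].
$$

The integral of $(\eta\coth\eta-1)\Phi$ from $\eta_0$ to $\infty$ is elementary. It equals $\frac12\delta_{L,0}-e^{-2L\eta_0}[L+O(\eta_0)]$, where the remainder is a cubic polynomial in $L$. The Euler–Maclaurin formula then gives, as $\eta_0\to0$,

$$
J_\Sigma=\tfrac43(\alpha^{-1}-\alpha)+4(1-\alpha).
$$

This is $-4\mathsf b$ with $\mathsf b$ from (4.3).

## 5 Dimension $d=2n$

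### 5.1 General formula

We now show that only separated points contribute to (2.9). The reason is that the kernel vanishes where the correlator is singular, in two ways.

First, suppose $j$ points approach one another. Subtracting one of their columns $P(x_i)$ from the other $j-1$ shows that $\mathcal E=O(\ell^{\,j-1})$. These orders add for different groups.

Second, suppose all points approach a point $X_*$ of $S^p$. Choose as components of $P$ the constant $1$, the $p$ coordinates that vanish at $X_*$, and $1-X\cdot X_*$. Their orders of vanishing add up to $p+2$. The determinant contains $m+1$ derivatives, so $\mathcal E=O(\ell^{\,m+1})$.

Combining these bounds with section 2.2 gives the following scaling degrees for the integrand of (1.1).

| locus | codimension | degree at most |
|---|---|---|
| $j\geq2$ points, not all, meet in the bulk | $(j-1)d$ | $jd-\Delta-2(j-1)$ |
| $j\geq1$ points, not all, meet on $\Sigma$ | $jd-p$ | $jd-\hat\Delta$ |
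| all points meet on $S^p$ | $(m+1)d-p$ | $(m+1)d-p-2$ |
| all points meet away from $\Sigma$ (if $p<d$) | $md$ | $(m+1)d-\Delta-p$ |

The last row omits the identity. Its contribution depends only on relative angles and is independent of $\alpha$. After the angular integrations it is proportional to $\alpha$, so it cancels in the subtraction. These integrations lower the degree and the codimension of a bulk locus by the same amount.

For $p\geq2$, condition (2.3) makes every degree smaller than the corresponding codimension. The same then holds for loci with several groups. We can thus cut out a neighborhood of the smallest locus, with an error that vanishes as it shrinks, and repeat this for each larger locus in turn.

Consequently $J$ is a limit of integrals over separated points that lie away from the defect. In particular, it is independent of the renormalization scheme.

It remains to evaluate the right side of (2.9). The Euler density is

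$$
e_p[k]=\frac{k(k-1)\cdots(k-p+1)}{(4\pi)^mm!},
$$

and its numerator equals $(p+1)!$ at $k=-2$. We arrive at the general formula

$$
\boxed{\;J=-4\,(m+1)!\,(p+1)!\,(a+\beta)\;}\tag{5.1}
$$

$$
\beta=\frac{(-1)^{m+1}(4\pi)^mm!}{2\,(p+1)!}\,B[-2],\qquad B[-2]=\sum_{k=0}^p(-1)^k(k+1)\binom{p+2}{k+2}B[k].\tag{5.2}
$$

The last expression is Lagrange interpolation, so only spheres of ordinary dimension are needed. For a defect, $J,a,\beta,B$ carry the subscript $\Sigma$. The choices $p=d$ and $p=d-2$ give (1.2).

### 5.2 Example: $d=6$

**The type B term.** We use the basis of [6], $(4\pi)^3B=c_1I_1+c_2I_2+c_3I_3$, with

$$
I_1=W_{amnb}W^{mijn}W_i{}^{ab}{}_j,\qquad I_2=W_{ab}{}^{mn}W_{mn}{}^{ij}W_{ij}{}^{ab},
$$

$$
I_3=W_{mabc}\big(\delta^m_n\nabla^2+4R^m_n-\tfrac65R\,\delta^m_n\big)W^{nabc}+\text{total derivative}.
$$

On $S^k\times\mathbb R^{6-k}$ the Weyl tensor is diagonal on the coordinate planes. For planes with two, one and no directions along the sphere, its eigenvalues $w_{ab}$ are given by

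$$
20\,w_{ab}=(6-k)(5-k),\qquad -(k-1)(5-k),\qquad k(k-1).
$$

Setting $w_{aa}=0$, we have

$$
I_1=-\operatorname{tr}w^3,\qquad I_2=4\sum_{a,b}w_{ab}^3,\qquad I_3=2\sum_{a,b}\big(4R_{aa}-\tfrac65R\big)w_{ab}^2 .\tag{5.3}
$$

At $k=-2$ this gives $(I_1,I_2,I_3)=\frac{21}{50}(439,\,916,\,-2256)$. Hence

$$
\beta=\frac{439c_1+916c_2-2256c_3}{4000}.\tag{5.4}
$$

The $c_i$ are known linear combinations of the three-point coefficients [6,7].

**Reduction to the cross-ratio.** Let $z=x+iy$ be the cross-ratio of the four points, that is, the position of $x_1$ when $(x_0,x_2,x_3)=(0,1,\infty)$. Write $G=\mathcal G(z,\bar z)/(s_{02}s_{13})^{12}$. One has $|\det(P_i\cdot P_j)|=\frac14y^2(s_{02}s_{13})^4$. We use the identity

$$
\int_{(S^{2h})^4}\frac{F(z,\bar z)}{(s_{02}s_{13})^{4h-4}}=\frac{256\,\pi^{3h}\Gamma(4-h)}{\Gamma(2h)}\mathrm{Vol}(S^{2h-2})\int_{y>0}dx\,dy\;y^{2h-2}\,\bar D\,F,\tag{5.5}
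$$

where

$$
\bar D\equiv\bar D_{2222}=\int\frac{ds\,dt}{(2\pi i)^2}\,|z|^{2s}|1-z|^{2t}\,\Gamma(-s)^2\Gamma(-t)^2\Gamma(s+t+2)^2 .
$$

To obtain (5.5), as in [12], fix three points by a conformal transformation. The integrand changes only through the factor $\prod_i(-P_i\cdot Y)^{-2}$, where $Y\in H^{2h+1}$ specifies the round metric. The group integral becomes $\frac{2\pi^{2h}}{\Gamma(2h)}\int dY$. This constant follows by applying the same step to $\mathrm{Vol}(S^{2h})^3$. The $Y$ integral is $128\pi^h\Gamma(4-h)\bar D/(s_{02}s_{13})^4$.

For $h=3$, the separated-point integral (4.1) becomes $\frac{64\pi^{11}}{45}\int dx\,dy\,y^6\bar D\,\mathcal G$.

**Scalars of dimension four.** Such operators occur for the free scalar and in $(1,0)$ superconformal theories [15]. They saturate (2.3) and leave a finite contact term, as in [9].

Let the scalars $O$ be orthonormal. For indices transverse to $x$, define $\lambda_O$ by

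$$
T_{ab}(x)T_{cd}(0)\supset\lambda_O(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,O/|x|^8 .
$$

For general $\Delta$, the coefficient of $O$ is proportional to

$$
\big[\tfrac12(S_{\mu\rho}S_{\nu\sigma}+S_{\mu\sigma}S_{\nu\rho})-\tfrac15S_{\mu\nu}S_{\rho\sigma}\big]|x|^{\Delta-8},\qquad S_{\mu\nu}=\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2 .
$$

This distribution is continuous at $\Delta=4$. Its contact terms are fixed, since no local tensor with two derivatives is both conserved and traceless.

Near a coincident pair, $\mathcal E\simeq\Omega_{\mu\alpha\rho}x^\alpha$ with $\Omega$ totally antisymmetric. Contracting with $\mathcal E\mathcal E$ and averaging over directions gives, as $\Delta\to4$,

$$
\frac72\lambda_O\,(\Delta-4)\,|x|^{\Delta-10}\,\frac{\Omega^2}{6}\,O\;\longrightarrow\;\frac72\pi^3\lambda_O\,\delta^{(6)}(x)\,\frac{\Omega^2}{6}\,O .
$$

The same factor $\Delta-4$ makes the remaining contraction of $\langle OTT\rangle$ vanish at separated points. So only terms with a contact in both pairs survive.

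If the two pairs are at distance $s$, the two index sums give $\binom63s^4/4=5s^4$. Also $\langle OO\rangle=s^{-8}$ and $\int\!\!\int s^{-4}=32\pi^6/45$. The three pairings therefore add

$$
3\cdot\frac{49}4\pi^6\lambda_O^2\cdot5\cdot\frac{32\pi^6}{45}=\frac{392}3\pi^{12}\lambda_O^2
$$

to $J$. Provided all other operators obey (2.3), we obtain

$$
\boxed{\;a=-\frac{\pi^{11}}{340200}\int_{y>0}dx\,dy\;y^6\,\bar D_{2222}\,\mathcal G\;-\;\frac{7\pi^{12}}{25920}\sum_O\lambda_O^2\;-\;\frac{439c_1+916c_2-2256c_3}{4000}\;}\tag{5.6}
$$

**Checks.** The non-chiral two-form has $a=221/840$ and $7!\,c_i=(-\frac{8008}3,-\frac{2378}3,180)$ [6]. Thus $\beta=-4/35$, and (5.1) predicts $J=-72000$.

The field strength propagator is $3/(\pi^3|x|^6)$ times the reflection along $x$, acting on three-forms. Around a loop, four reflections combine into a rotation by $2\varphi$, where $\rho e^{i\varphi}=z/(1-z)$. After the $\varepsilon\varepsilon$ contraction, the traces over transverse one-, two- and three-forms are $24\times(-26,66,-26)$. This gives

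$$
G=\frac{1944}{\pi^{12}}\;\frac{80-264\sin^2\varphi}{(s_{01}s_{12}s_{23}s_{30})^6}+\text{two other orderings}.
$$

We need the integrals $K_h=\int dx\,dy\,\bar D\,\big(y/|z(1-z)|\big)^{2h-2}$. For $F=|z(1-z)|^{2-2h}$, the left side of (5.5) is the trace of the fourth power of the kernel $s^{2-2h}$. Its eigenvalues on spherical harmonics of degree $l$ are $4\pi^h/[\Gamma(h-1)(l+h)(l+h-1)]$. Comparing the poles at $h=4$ and $h=5$ gives $K_4=15\pi/256$ and $K_5=175\pi/3456$. Hence

$$
J=\frac{64}{45\pi}\cdot3\cdot1944\,(80K_4-264K_5)=-72000,
$$

as predicted.

The free scalar tests the term $\lambda_O^2$. It has $7!\,c_i=(-\frac{28}3,\frac53,2)$, and the prediction is $J=1248/125$. Wick contractions give $\lambda_O^2=72/(625\pi^{12})$ and

$$
G=\frac{24}{625\pi^{12}}\;\frac{-232-324\sin^2\varphi+72(\rho+\rho^{-1})\cos\varphi}{(s_{01}s_{12}s_{23}s_{30})^6}+\text{two other orderings}.
$$

The Mellin representation of $\bar D$ shows that inserting $(\rho+\rho^{-1})\cos\varphi$ in $K_4$ gives $-5\pi/384$. Separated points then contribute $-3168/625$, and the contact term contributes $9408/625$. The sum is $1248/125$.

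### 5.3 Contribution of the B-anomaly

Without a defect, $\beta$ is fixed by correlation functions with at most $n$ insertions. To see this, note first that $B[k]=0$ for $k=0,1,d-1,d$, since these spaces are conformally flat.

For the other values of $k$, consider $S^k\times H^{d-k}$ with curvatures $\kappa$ and $-1$. On this space $B$ is a polynomial in $\kappa$ of degree at most $n$, whose $\kappa^n$ coefficient is $B[k]$. It vanishes at the conformally flat point $\kappa=1$. So $B[k]$ is a linear combination of the derivatives $\partial_\kappa^j\int_{S^k}B$ at $\kappa=1$, with $1\leq j\leq n$.

The Euler term does not contribute to these derivatives, because $\int_{S^k}e_d$ is independent of $\kappa$. Each derivative is therefore the scale dependence of an integrated $j$-point function on a conformally flat space.

Finally we return to the small deficit considered in [1]. To first order, the cone adds a transverse scalar curvature $R_\perp=4\pi(1-\alpha)\delta_\Sigma$ [16]. Then $\mathcal A_\Sigma[k]=4\pi(1-\alpha)\,\partial\mathcal A/\partial R_\perp$, and in particular $a_\Sigma=-(1-\alpha)a$. Formula (5.1) becomes

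$$
J_\Sigma=4\,n!\,(d-1)!\,(1-\alpha)\,(a+\beta')+\dots,\qquad \beta'=\frac{(-1)^{n+1}(4\pi)^n(n-1)!}{2\,(d-1)!}\,\frac{\partial B}{\partial R_\perp}\bigg|_{k=-2}.\tag{5.7}
$$

This is the separated-point counterpart of the general formula of [1].

In $d=4$, a product of two surfaces has $W^2=\frac13(R_\Sigma+R_\perp)^2$, so $\beta'=-c/3$. This agrees with (4.3).

In $d=6$, the transverse curvature shifts $w_{ab}$ by $\frac{R_\perp}{40}(12,-3,2)$ for planes with two, one and no transverse directions. It also adds $R_\perp/2$ to the transverse $R_{aa}$. Then (5.3) gives

$$
\beta'=\frac{3\,(439c_1+916c_2-3856c_3)}{16000}.
$$

## 6 Conclusion

The Euler anomaly of a CFT, or of a conformal defect, of dimension $2m$ can be read from the $(m+1)$-point function of the energy momentum tensor at separated points. For the cone this extends the result of [1] from contact terms at small deficit to separated points at any angle. It also extends the result of [9] from surfaces to all even dimensions. In six dimensions, (5.6) gives the a-charge in terms of flat space correlation functions without using supersymmetry.

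Two limitations remain. Identity (2.9) holds for any spectrum, but reducing it to separated points uses the gap (2.3). We have treated a violation of the gap only for scalars of dimension four in $d=6$, whereas [9] allows lighter scalars for surface defects. Also, the integrand has no definite sign, so the formula does not by itself imply an a-theorem.
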